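\documentclass[11pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{algo}{Algorithm}

\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Unot}{\mathbb{U}^0_{\downarrow}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dto}{\xrightarrow{d}}
\newcommand{\pto}{\xrightarrow{\PR}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bV}{\mathbf{V}}
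\newcommand{\bz}{\mathbf{z}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bw}{\boldsymbol{w}}

\begin{document}
\title{Critical percolation on scale-free configuration models:\\ A short proof by path counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the scaling limit of Dhara, van der Hofstad and van Leeuwaarden for the component sizes and surplus edges of critical percolation on the configuration model with degree exponent $\tau\in(2,3)$. The edges between the vertices of largest degree converge to a Poisson multigraph, and one first-moment bound, valid throughout the critical window, controls the rest of the graph. No exploration process of the configuration model is needed, and two of the original hypotheses can be dropped.

The original statement requires a correction: isolated edges, like isolated vertices, must be left out of the list of components. We prove the theorem in its original topology with this correction. If isolated edges are kept, we show that the convergence of the component sizes fails in $\ell^2$ and holds in $\ell^r$ for every $r>2$.
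\end{abstract}

\section{Introduction}
In percolation on a graph, every edge is retained with probability $p$, independently of the other edges. For many sequences of finite graphs there is a range of values of $p$, the \emph{critical window}, in which the largest components have comparable and random sizes and contain a bounded number of cycles. Aldous \cite{A97} described this window for the Erd\H{o}s--R\'enyi graph by encoding the components as excursions of an exploration process. His method has since been carried out for the configuration model when the degrees have a finite third moment \cite{DHLS17}, and when they have a finite second but an infinite third moment \cite{DHLS20}.

Power-law degrees with exponent $\tau\in(2,3)$ have an infinite second moment. This case was treated by Dhara, van der Hofstad and van Leeuwaarden \cite{DHL}. They located the window at $p$ of order $n^{-(3-\tau)/(\tau-1)}$. Their main result, \cite[Theorem 1]{DHL}, identifies the joint limit of the component sizes and surplus edges with the lengths and Poisson marks of the excursions of a process of bounded variation. The present paper gives a new proof of that result. Its contributions are the following.

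\paragraph*{Critical window.}
We obtain the limit of \cite{DHL}, in the same topology and at every location in the window. We do not need the uniform integrability of the degrees assumed there, nor the integrability condition on the limiting degrees that is used there to exclude ties. We also describe the limit by the components of a Poisson multigraph on $\N$.

\paragraph*{Isolated edges.}
As stated, \cite[Theorem 1]{DHL} discards isolated vertices only, and in that form it is false. The number of isolated edges has the same order as the square of the largest component size, so these edges do not disappear in the $\ell^2$-norm. We show that they are the only obstruction, and we also prove the convergence that remains true when they are kept.

\paragraph*{Methods.}
The proof in \cite{DHL} places the percolated graph between two other configuration models and proves a functional limit theorem for their exploration processes. It then verifies six path properties of the limit, proves convergence of the process counting surplus edges, and establishes tightness for sizes and for surpluses by separate arguments.

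We work instead with the subgraph induced by the $K$ vertices of largest degree, the \emph{hubs}. It converges by the method of moments. The errors made in passing to this subgraph are bounded by the number of paths, and of paths ending in a cycle, that use some other vertex. Paths are usually counted with a geometric series, which converges only for subcritical graphs. Since a path cannot use a vertex twice, we can replace that series by the identity
\begin{equation}\label{eq:identity}
\sum_{k\ge0}\ \sum_{v_1,\dots,v_k\text{ distinct}}a_{v_1}\cdots a_{v_k}
=\int_0^\infty \e^{-t}\prod_v(1+ta_v)\,\mathrm{d}t,\qquad a_v\ge0,
\end{equation}
which follows by expanding the product and using $\int_0^\infty t^k\e^{-t}\mathrm{d}t=k!$. The integral is finite whenever $\sum_va_v$ is finite, however large that sum may be. Thus a single estimate handles sizes and surpluses together, in the whole window. The only limit theorems we quote are textbook results on weak convergence.

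\begin{remark}[Earlier work]
Combining a limiting graph on the hubs with path counting is the approach of Bhamidi, Dhara and van der Hofstad \cite{BDH} for rank-one graphs without multiple edges, and of M\"orters and Sch\"atze \cite{MS} for graphs of preferential attachment type. Those limit theorems concern component sizes and not surplus edges. The Poisson limit for edges between hubs of the configuration model is noted in \cite[Section 2.2]{DHL} and appears in \cite{BCDS}. For path counting with a geometric series, see \cite{J10,R}. The sources of the ideas that we use to study the limiting multigraph are given in Section~\ref{sec:limit}.
\end{remark}

\paragraph*{Organization of the paper.}
Section~\ref{sec:results} defines the model and states the results. Section~\ref{sec:paths} contains the path-counting estimate. Section~\ref{sec:limit} studies the limiting multigraph and matches its components with excursions. The theorems are proved in Section~\ref{sec:window}.

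\section{Main results}\label{sec:results}
\subsection{The configuration model}
\subsubsection{Model description}
Let $d_1\ge\dots\ge d_n$ be non-negative integers, depending on $n$, with an even sum $\ell_n$. Give $d_v$ half-edges to each vertex $v\in[n]=\{1,\dots,n\}$. The configuration model is the multigraph whose edges are the pairs of a uniform perfect matching of the half-edges. Loops and multiple edges are kept.

The \emph{surplus} $\SP(\sC)$ of a finite connected multigraph $\sC$ with $|\sC|$ vertices is its number of edges minus $(|\sC|-1)$. For an infinite connected multigraph it is the supremum of the surpluses of the finite connected subgraphs. A component is \emph{trivial} if it is a tree with one or two vertices, that is, an isolated vertex or an isolated edge. We write $H[K]$ for the subgraph of $H$ induced by its vertices in $[K]$.

\subsubsection{Notions of convergence and the limiting objects}
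Let $\U$ be the set of sequences $\bz=((x_i,y_i))_{i\ge1}$ in $[0,\infty)\times\{0,1,2,\dots\}$ such that $\sum_ix_i^2<\infty$, $\sum_ix_iy_i<\infty$, and $y_i=0$ whenever $x_i=0$. For $r\ge2$, put
\begin{equation}
\mathrm{d}_r(\bz,\bz')=\Big(\sum_i|x_i-x_i'|^r\Big)^{1/r}+\sum_i|x_iy_i-x_i'y_i'|.
\end{equation}
Unless stated otherwise, $\U$ carries the metric $\mathrm{d}_2$. The sequence $\ord(\bz)$ lists the non-zero entries of $\bz$ by decreasing $x_i$, with ties broken by decreasing $y_i$, and is completed by zeros if necessary. The space $\Unot=\ord(\U)$ with the metric $\mathrm{d}_2$ is the one used in \cite{DHL}. For $c>0$ we write $c\cdot\bz=((cx_i,y_i))_{i\ge1}$.

We will use the following \emph{approximation theorem} \cite[Theorem 3.2]{Bil}. In a separable metric space, suppose that $A_{n,K}\dto B_K$ as $n\to\infty$ for each $K$, that $B_K\dto B$, and that $\lim_{K\to\infty}\limsup_{n\to\infty}\PR(\mathrm{d}(A_n,A_{n,K})>\varepsilon)=0$ for all $\varepsilon>0$. Then $A_n\dto B$.

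Fix $\lambda,\mu>0$ and a positive non-increasing sequence $\bth\in\ell^2\setminus\ell^1$. Let $\xi_i$ be independent exponential variables of rates $\theta_i/\mu$, and set
\begin{equation}\label{eq:S}
S^\lambda(t)=\frac{\lambda\mu}{\|\bth\|_2^2}\sum_{i\ge1}\theta_i\ind{\xi_i\le t}-t,
\qquad R^\lambda(t)=S^\lambda(t)-\inf_{u\le t}S^\lambda(u),
\qquad \kappa=\frac{\mu\sqrt\lambda}{\|\bth\|_2}.
\end{equation}
The series has finite mean because $\bth\in\ell^2$. An \emph{excursion} is a maximal open interval on which $R^\lambda>0$. Given $S^\lambda$, place marks on $(0,\infty)$ according to a Poisson process of intensity $\kappa^{-2}R^\lambda(t)$. Let $\bZ(\lambda)$ be the ordered list of the pairs (length, number of marks) of the excursions. That $\bZ(\lambda)$ is a well-defined element of $\Unot$ is part of Proposition~\ref{prop:encoding} below.

\subsubsection{Results for the critical window}
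Fix $\tau\in(2,3)$, and let $\alpha=1/(\tau-1)$ and $\rho=1-\alpha=(\tau-2)/(\tau-1)$.

\begin{assumption}\label{ass}
As $n\to\infty$, the degrees satisfy the following:
\begin{itemize}
\item[(i)] (\emph{Hubs}) $n^{-\alpha}d_i\to\theta_i$ for every $i\ge1$, where $\bth\in\ell^2\setminus\ell^1$.
\item[(ii)] (\emph{Moments}) $\ell_n/n\to\mu>0$, and $\lim_{K\to\infty}\limsup_{n\to\infty}n^{-2\alpha}\sum_{i>K}d_i^2=0$.
\end{itemize}
\end{assumption}

\noindent This is \cite[Assumption 1]{DHL} without the two conditions mentioned in the introduction. Let $G_n$ be the result of percolation on the configuration model with probability
\begin{equation}\label{eq:p}
p=\frac{\lambda}{\nu_n}(1+o(1)),\qquad\text{where}\quad\nu_n=\frac1{\ell_n}\sum_{v\in[n]}d_v(d_v-1)\quad\text{and}\quad\lambda\in(0,\infty).
\end{equation}
Let $\bZ_n(\lambda)\in\Unot$ be the ordered list of the pairs $(n^{-\rho}|\sC|,\SP(\sC))$, where $\sC$ ranges over the non-trivial components of $G_n$.

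\begin{theorem}[Component sizes and surplus edges]\label{thm:main}
Under Assumption~\ref{ass}, for every $\lambda>0$,
\[
\bZ_n(\lambda)\dto\bZ(\lambda)\qquad\text{in }(\Unot,\mathrm{d}_2).
\]
\end{theorem}

Let $\widehat\bZ_n(\lambda)$ be the same list with the isolated edges included. This is the vector in \cite[Theorem 1]{DHL}. Let $M_n$ be the number of isolated edges of $G_n$.

\begin{theorem}[Effect of the isolated edges]\label{thm:edges}
Under Assumption~\ref{ass}, for every $\lambda>0$:
\begin{itemize}
\item[\rm(a)] $n^{-2\rho}M_n\pto\kappa^2/2$, and no subsequence of $\widehat\bZ_n(\lambda)$ converges in distribution in $(\Unot,\mathrm{d}_2)$.
\item[\rm(b)] $\widehat\bZ_n(\lambda)\dto\bZ(\lambda)$ in $(\Unot,\mathrm{d}_r)$ for every $r>2$.
\end{itemize}
\end{theorem}

\begin{remark}[Source of the discrepancy]
The proof of $\ell^2$-tightness in \cite[Section 4.2.2]{DHL} uses that a component with total degree $D>0$ satisfies $D-|\sC|\ge|\sC|/4$. This fails precisely for an isolated edge, where $D=|\sC|=2$. The correction has no effect on the limit of any fixed number of largest components.
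\end{remark}

\subsection{Discussion}\label{sec:discussion}
\paragraph*{The natural scale.}
Define
\begin{equation}
s_n=\sqrt{p\ell_n},\qquad w_{n,v}=d_v\sqrt{p/\ell_n},\qquad w_v=\sqrt\lambda\,\theta_v/\|\bth\|_2,
\end{equation}
with $w_{n,v}=0$ for $v>n$. Then
\begin{equation}\label{eq:sum}
\sum_vw_{n,v}=s_n\qquad\text{and}\qquad pd_v=s_nw_{n,v}.
\end{equation}
By Assumption~\ref{ass}, $(n^{-\alpha}d_v)_v\to\bth$ in $\ell^2$. Since $2\alpha>1$, we get $p\sim\lambda\mu n^{1-2\alpha}/\|\bth\|_2^2$, and therefore
\begin{equation}\label{eq:weights}
n^{-\rho}s_n\to\kappa\qquad\text{and}\qquad(w_{n,v})_{v\ge1}\to\bw=(w_v)_{v\ge1}\ \text{ in }\ell^2.
\end{equation}
The proofs use Assumption~\ref{ass} only through \eqref{eq:weights} and the fact that $\bw\notin\ell^1$.

\paragraph*{The hub graph.}
Let $G_\infty$ be the multigraph on $\N=\{1,2,\dots\}$ with a Poisson$(w_uw_v)$ number of edges between $u<v$ and a Poisson$(w_v^2/2)$ number of loops at $v$, all independent. The \emph{mass} of a component is $w(\sC)=\sum_{v\in\sC}w_v$. The graph $G_\infty$ describes the edges between the hubs of $G_n$. Hub $v$ also has about $s_nw_v$ other neighbors, most of which are leaves. A component of $G_\infty$ of mass $x$ should thus correspond to a component of $G_n$ with about $s_nx$ vertices and the same surplus. We now make this precise.

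\section{Path counting}\label{sec:paths}
We treat $G_n$ and $G_\infty$ together, writing $w_{\infty,v}=w_v$. By \eqref{eq:weights}, the numbers
\[
\varepsilon_K=\sup_{n\le\infty}\sum_{v>K}w_{n,v}^2,\qquad K\ge0,
\]
are finite and tend to zero. Let $e_{uv}$ be the number of edges between $u$ and $v$, and let $(x)_k=x(x-1)\cdots(x-k+1)$.

\begin{lemma}[Edge counts]\label{lem:moments}
Let $(k_{uv})_{u\le v}$ be the edge multiplicities of a multigraph on $\N$ with $k<\infty$ edges and degrees $(h_v)$. Then, in $G_n$, for every $n\le\infty$,
\begin{equation}\label{eq:moments}
\E\Big[\prod_{u\le v}(e_{uv})_{k_{uv}}\Big]\le6^k\prod_vw_{n,v}^{h_v}.
\end{equation}
Moreover, $G_n[K]\dto G_\infty[K]$ for every fixed $K$.
\end{lemma}

\begin{proof}
Let $b=\sum_vk_{vv}$. For $n=\infty$ the expectation is $2^{-b}\prod_vw_v^{h_v}$. For finite $n$ it vanishes if $k>\ell_n/2$. Otherwise it equals
\begin{equation}\label{eq:exact}
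2^{-b}\prod_v(d_v)_{h_v}\times\frac{p^k}{(\ell_n-1)(\ell_n-3)\cdots(\ell_n-2k+1)}.
\end{equation}
Here the first factor counts the lists of $k$ disjoint pairs of half-edges with the prescribed end vertices, and the second is the probability that all these pairs are matched and retained. The denominator is at least $(\ell_n/2)_k=k!\binom{\ell_n/2}{k}\ge(\ell_n/(2\e))^k$, which proves \eqref{eq:moments}.

For fixed multiplicities, \eqref{eq:exact} tends to $2^{-b}\prod_vw_v^{h_v}$, because $d_v\to\infty$ for each $v$. Convergence of all joint factorial moments to those of independent Poisson variables implies convergence in distribution \cite[Theorem 6.10]{JLR}.
\end{proof}

A \emph{path} from $u$ to $v$ consists of distinct vertices $u,v_1,\dots,v_k,v$, where $k\ge0$, and an edge joining each of them to the next. We call $v_1,\dots,v_k$ its \emph{inner} vertices. A \emph{lasso} from $u$ is defined in the same way, except that the final vertex $v$ is one of $u,v_1,\dots,v_k$; its $k+1$ edges must be distinct. For $K\ge0$, let
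\begin{align*}
P_K(u,v)&=\#\{\text{paths from $u$ to $v$ with an inner vertex larger than }K\},\\
L_K(u)&=\#\{\text{lassos from $u$ in which one of $v_1,\dots,v_k,v$ is larger than }K\}.
\end{align*}
In particular $P_K(u,u)=0$. The next lemma is the main estimate of the paper.

\begin{lemma}[Paths and lassos]\label{lem:paths}
There are finite constants $(\delta_K)_{K\ge0}$ with $\delta_K\to0$ such that, in $G_n$, for all $n\le\infty$ and all $u,v$,
\[
\E[P_K(u,v)]\le\delta_Kw_{n,u}w_{n,v}\qquad\text{and}\qquad\E[L_K(u)]\le\delta_Kw_{n,u}.
\]
\end{lemma}

\begin{proof}
For $c>0$, let
\begin{equation}\label{eq:F}
F(c)=\sup_{n\le\infty}\ \sum_{k\ge0}\ \sum_{v_1,\dots,v_k\text{ distinct}}c^k\prod_{j=1}^kw_{n,v_j}^2.
\end{equation}
Choose $m$ with $c\varepsilon_m\le1/2$. Applying \eqref{eq:identity}, and $1+x\le\e^x$ to the factors with $v>m$, we get
\[
F(c)\le\int_0^\infty(1+c\varepsilon_0t)^m\e^{-t/2}\,\mathrm{d}t<\infty.
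\]
A sequence of length $k$ with an entry larger than $K$ is obtained by inserting that entry into a sequence of length $k-1$, in one of $k\le2^{k-1}$ positions. Such sequences therefore contribute at most $c\varepsilon_KF(2c)$ to the sum in \eqref{eq:F}.

By \eqref{eq:moments}, the expected number of paths or lassos with vertex sequence $u,v_1,\dots,v_k,v$ is at most $6^{k+1}w_{n,u}w_{n,v}\prod_jw_{n,v_j}^2$. Summing over the inner vertices gives
\[
\E[P_K(u,v)]\le36\,\varepsilon_KF(12)\,w_{n,u}w_{n,v}.
\]
In a lasso with an inner vertex larger than $K$, there are $k+1\le2^k$ choices for $v$, and $w_{n,v}\le\sqrt{\varepsilon_0}$. Every other lasso counted by $L_K(u)$ has $v=u>K$, so that $w_{n,v}\le\sqrt{\varepsilon_K}$. Hence
\[
\E[L_K(u)]\le\big(72\sqrt{\varepsilon_0}\,\varepsilon_KF(24)+6\sqrt{\varepsilon_K}\,F(6)\big)w_{n,u}.\qedhere
\]
\end{proof}

Paths and lassos control sizes and surpluses through the following deterministic fact.

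\begin{lemma}\label{lem:tree}
Let $\sC$ be a finite connected multigraph with vertices in $\N$, and let $i\in\sC$.
\begin{itemize}
\item[\rm(a)] If $\sC$ has no vertex in $[K]$, then $\SP(\sC)\le L_K(i)$. If also $|\sC|\ge3$, then $|\sC|^2\le5\sum_{u,v\in\sC}P_K(u,v)$.
\item[\rm(b)] If $i\le K$ and $L_K(i)=0$, then $\SP(\sC)=\SP(\sC')$, where $\sC'$ is the component of $i$ in $\sC[K]$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a spanning tree $T$ of $\sC$; in case (b), take one that contains a spanning tree of $\sC'$. Each of the $\SP(\sC)$ edges $f\notin T$ closes a cycle in $T$. Walk in $T$ from $i$ to this cycle, and then once around it. This is a lasso whose only edge outside $T$ is $f$.

In case (a), these lassos are distinct and are all counted by $L_K(i)$. Further, $T$ has $(|\sC|-1)(|\sC|-2)$ ordered pairs of vertices at distance at least two, and this number is at least $|\sC|^2/5$ when $|\sC|\ge3$. In case (b), the lassos stay in $[K]$, and hence in $\sC'$. Thus every edge outside $T$ belongs to $\sC'$.
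\end{proof}

\section{Properties of the limiting objects}\label{sec:limit}
To postpone all questions of ordering, we label each component by its smallest vertex. For a multigraph $H$ with vertices in $\N$, let $\bW(H)$ be the sequence whose $i$-th entry is $(w(\sC),\SP(\sC))$ if $i$ is the smallest vertex of a component $\sC$ of $H$, and $(0,0)$ otherwise. Put $\bW=\bW(G_\infty)$. The component of $i$ in $G_\infty[K]$ increases to its component in $G_\infty$. Hence, as $K\to\infty$,
\begin{equation}\label{eq:monotone}
\bW(G_\infty[K])\to\bW\quad\text{entrywise in }[0,\infty]^2.
\end{equation}

\subsection{The masses are finite and distinct}
The masses of $G_\infty$ form Aldous's multiplicative coalescent \cite{A97} started from $\bw$ and run for one unit of time. Surpluses were added to this process in \cite{BBW}. The square-summability below is known from \cite{A97}, with moment bounds in \cite{KL}, and the absence of atoms is a case of a theorem of L\'evy \cite{Levy}. We give direct proofs.

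\begin{proposition}\label{prop:distinct}
Almost surely, $\bW\in\U$, the graph $G_\infty$ has infinitely many components, and their masses are distinct.
\end{proposition}

\begin{proof}
We use Lemma~\ref{lem:paths} with $K=0$. Two distinct vertices $u,v$ are connected with probability at most $(1+\delta_0)w_uw_v$. Lemma~\ref{lem:tree}(a), applied to finite connected subgraphs containing $u$, shows that the component of $u$ has surplus at most $L_0(u)$. Therefore
\[
\E\Big[\sum_{\sC}w(\sC)^2\Big]\le\|\bw\|_2^2+(1+\delta_0)\|\bw\|_2^4,
\qquad\E\Big[\sum_{\sC}w(\sC)\SP(\sC)\Big]\le\delta_0\|\bw\|_2^2,
\]
and $\bW\in\U$. Since $\sum_vw_v=\infty$, there are infinitely many components.

Fix $i$ and condition on the graph obtained by deleting $i$ from $G_\infty$. Its component masses $m_1,m_2,\dots$ are positive and satisfy $\sum_km_k^2<\infty=\sum_km_k$. The component of $i$ in $G_\infty$ has mass $w_i+\sum_km_kB_k$, where the $B_k$ are independent Bernoulli variables with means $\pi_k=1-\e^{-w_im_k}$. Every other component has its mass in the countable set $\{m_k:k\ge1\}$. It thus suffices to show that $\sum_km_kB_k$ has no atoms.

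We have $\pi_k\to0$ and $\sum_k\pi_k=\infty$. Whenever $\pi_k\le1/2$, write $B_k=B_k'B_k''$ with independent Bernoulli variables of means $2\pi_k$ and $1/2$. By the Borel--Cantelli lemma, $B_k'=1$ for infinitely many $k$. Given $(B'_k)$ and any $q\ge1$, choose $k_1,\dots,k_q$ among these indices with $m_{k_{j+1}}\le m_{k_j}/2$. The $2^q$ subset sums of $m_{k_1},\dots,m_{k_q}$ are distinct. Conditioning on all variables other than $B''_{k_1},\dots,B''_{k_q}$, we see that $\sum_km_kB_k$ takes any given value with probability at most $2^{-q}$. Now let $q\to\infty$.
\end{proof}

\subsection{From components to excursions}
\begin{proposition}\label{prop:encoding}
$\bZ(\lambda)$ is almost surely a well-defined element of $\Unot$, and it has the law of $\kappa\cdot\ord(\bW)$.
\end{proposition}

For finitely many weights this encoding is known. See Limic \cite{L19} for the masses, and Broutin, Duquesne and Wang \cite{BDW} and Corujo and Limic \cite[Theorem 1.1]{CL} for the surpluses. Martin and R\'ath \cite{MR} give a related representation of the masses for weights in $\ell^2$. We recall the queueing argument for finitely many weights and then pass to the limit by monotonicity.

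\begin{proof}
The variables $\zeta_i=\xi_i/\kappa$ are independent and exponential with rates $w_i$. For $A\subset\N$, let
\[
R_A(t)=\sup_{0\le u\le t}\Big(\sum_{j\in A}w_j\ind{u<\zeta_j\le t}-(t-u)\Big).
\]
Then $R_A$ is increasing in $A$, and $R_{A\cap[K]}(t)\uparrow R_A(t)$ as $K\to\infty$. Write $R_K=R_{[K]}$ and $R_\infty=R_\N$. Take an independent unit-rate Poisson process on $(0,\infty)^2$, and give $R_K$ a mark at time $t$ for each of its points $(t,y)$ with $y<R_K(t)$. By \eqref{eq:S}, $R_\infty(t)=\kappa^{-1}R^\lambda(\kappa t)$. Hence $\bZ(\lambda)$ has the law of the ordered list of lengths and mark counts of the excursions of $R_\infty$, with the lengths multiplied by $\kappa$.

For $i\le K\le\infty$, the function $R_K$ is positive on $(\zeta_i,\zeta_i+w_i)$. Let $I_i^K$ be the excursion of $R_K$ containing this interval. Let the $i$-th entry of $\bV_K$ consist of the length and the number of marks of $I_i^K$ if $i\le K$ and $I_i^K\ne I_j^K$ for all $j<i$, and let it be $(0,0)$ otherwise.

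\medskip\noindent\emph{Finitely many weights.}
We first show that $\bV_K$ has the law of $\bW(G_\infty[K])$ for $K<\infty$. Take disjoint intervals $J_1,\dots,J_K$ of lengths $w_1,\dots,w_K$, with union $J$, and a unit-rate Poisson process on $\{(a,b)\in J^2:a<b\}$. Regard each point as an unordered pair, and as an edge between the indices of the intervals containing its two coordinates. This constructs $G_\infty[K]$, which we reveal as follows.

\begin{algo}[Scanning the hub graph]
\leavevmode
\begin{itemize}
\item[(S0)] At time $0$, all vertices are \emph{unseen} and the queue is empty. A vertex stops being unseen when it joins the queue.
\item[(S1)] While the queue is empty, each unseen vertex $j$ joins it at rate $w_j$, independently of the graph.
\item[(S2)] While the queue is not empty, scan the interval of its first vertex at unit speed, and remove that vertex when its interval is finished. Suppose that the scan reaches the end $a$ of an edge $\{a,b\}$, where $b\in J_j$ has not been scanned. If $j$ is unseen, it joins the back of the queue. Otherwise, record a mark.
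\end{itemize}
\end{algo}

Let $Q(t)$ be the total unscanned length of the intervals of the vertices in the queue. It jumps by $w_j$ when $j$ joins, and decreases at unit speed while positive. So $Q$ is the function $R_K$ computed from the joining times, and its excursions are the busy periods of the queue.

At any time, the pairs with both coordinates unscanned have not been inspected, so given the past they still carry a unit-rate Poisson process. Hence each unseen vertex $j$ joins at rate $w_j$ during (S2) as well as during (S1), and marks occur at rate $Q(t)$. None of these rates depends on earlier marks. The joining times are therefore independent exponential variables with rates $w_j$, and given them the marks form a Poisson process of intensity $Q$.

Each busy period scans exactly one component $\sC$, so it has length $w(\sC)$. Each edge of $\sC$ is used once, at the end that is scanned first. Exactly $|\sC|-1$ edges bring in a new vertex, and the other $\SP(\sC)$ produce marks. This proves the claim.

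\medskip\noindent\emph{Passage to the limit.}
Let $O_K$ be the union of the excursions of $R_K$. These open sets increase with $K$. We claim that, almost surely,
\begin{equation}\label{eq:open}
O_\infty=\bigcup_{K<\infty}O_K.
\end{equation}
The right endpoints of the excursions of $R_{\N\setminus\{i\}}$ form a countable set that is independent of $\zeta_i$. Almost surely, then, no $\zeta_i$ lies in the corresponding set, and the $\zeta_i$ are distinct. Let $t\in O_\infty$ and $A=\{j:\zeta_j\ne t\}$. Then $R_A(t)>0$. This is clear if $A=\N$. If $t=\zeta_i$, then $R_A=R_\infty>0$ on an interval just to the left of $t$, and $t$ is not a right endpoint of an excursion of $R_A$, so again $R_A(t)>0$. For large $K$, the function $R_{A\cap[K]}\le R_K$ is thus positive at $t$, and it is continuous there. Hence $t\in O_K$, which proves \eqref{eq:open}.

By \eqref{eq:open}, every compact interval in $O_\infty$ lies in $O_K$ for large $K$. It follows that $I_i^K\uparrow I_i^\infty$, and that $I_i^\infty=I_j^\infty$ if and only if $I_i^K=I_j^K$ for large $K$. The regions $\{(t,y):t\in I_i^K,\ y<R_K(t)\}$ also increase to the corresponding region for $K=\infty$, so the mark counts converge. Thus $\bV_K\to\bV_\infty$ entrywise, and by \eqref{eq:monotone}, $\bV_\infty$ has the law of $\bW$. Finally, by \eqref{eq:open} every excursion of $R_\infty$ contains some $I_i^K$ with $K<\infty$, so $\bV_\infty$ lists every excursion exactly once. Since $\bW\in\U$, the proposition follows.
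\end{proof}

\section{The critical window}\label{sec:window}
\subsection{Scaling limit of the non-trivial components}
We label the components of $G_n$ in the same way. Let $\bW_n=((X_{n,i},Y_{n,i}))_{i\ge1}$, where
\[
(X_{n,i},Y_{n,i})=(|\sC|/s_n,\SP(\sC))
\]
if $i$ is the smallest vertex of a non-trivial component $\sC$ of $G_n$, and $(X_{n,i},Y_{n,i})=(0,0)$ otherwise. Two lemmas describe the first entries and the tail of this sequence.

\begin{lemma}[Components of the hubs]\label{lem:head}
For every $m\ge1$, the first $m$ entries of $\bW_n$ converge jointly in distribution to those of $\bW$.
\end{lemma}

\begin{lemma}[Components without hubs]\label{lem:tail}
For all $n$ and $K$,
\[
\E\Big[\sum_{i>K}X_{n,i}Y_{n,i}\Big]\le\delta_K\qquad\text{and}\qquad\E\Big[\sum_{i>K}X_{n,i}^2\Big]\le(5+2/s_n)\,\delta_K.
\]
\end{lemma}

We deduce the theorem first and prove the lemmas afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
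Approximate $\bW_n$ and $\bW$ by setting all entries after the $K$-th to zero. By Lemmas~\ref{lem:head} and~\ref{lem:tail} and the fact that $\bW\in\U$, the approximation theorem gives $\bW_n\dto\bW$ in $\U$.

The map $\ord$ is continuous at every $\bz\in\U$ whose positive $x_i$ are distinct and infinite in number. Indeed, let $\bz_k\to\bz$, and let $i_1,\dots,i_m$ be the positions of the $m$ largest $x_i$ in $\bz$. For large $k$, the $m$ largest entries of $\bz_k$ occupy the same positions in the same order, so the first $m$ entries of $\ord(\bz_k)$ converge to those of $\ord(\bz)$. The sums of $x_i^2$ and of $x_iy_i$ over the other positions converge to the corresponding sums for $\bz$, and these tend to zero as $m\to\infty$. Hence $\ord(\bz_k)\to\ord(\bz)$.

By Proposition~\ref{prop:distinct}, $\bW$ is almost surely such a point. The continuous mapping theorem and \eqref{eq:weights} now give
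\[
\bZ_n(\lambda)=(n^{-\rho}s_n)\cdot\ord(\bW_n)\dto\kappa\cdot\ord(\bW).
\]
By Proposition~\ref{prop:encoding}, the limit has the law of $\bZ(\lambda)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:head}]
Let $K\ge m$. By Lemma~\ref{lem:moments}, $\bW(G_n[K])\dto\bW(G_\infty[K])$. In view of \eqref{eq:monotone} and the approximation theorem, it suffices to compare the first $m$ entries of $\bW_n$ and of $\bW(G_n[K])$, letting $n\to\infty$ and then $K\to\infty$.

Let $D_j$ be the degree of $j$ in $G_n$. Given the matching, it has mean $pd_j=s_nw_{n,j}$ and variance at most $2pd_j$. Thus $D_j/s_n\pto w_j>0$ for each $j$. Let $N$ be the number of edges of $G_n[K]$, which is tight for fixed $K$ by Lemma~\ref{lem:moments}. Consider the event
\[
\mathcal{E}=\{D_i\ge2,\ L_K(i)=0\text{ and }P_K(i,j)=0\text{ for all }i,j\le m\}.
\]
By Lemma~\ref{lem:paths}, $\limsup_n\PR(\mathcal{E}^c)\le(mw_1+m^2w_1^2)\delta_K$.

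Suppose that $\mathcal{E}$ occurs. Let $i\le m$, and let $\sC$ and $\sC'$ be the components of $i$ in $G_n$ and in $G_n[K]$. Then $\sC$ is non-trivial. It contains the same vertices of $[m]$ as $\sC'$, so $i$ is the smallest vertex of both or of neither. By Lemma~\ref{lem:tree}(b), $\SP(\sC)=\SP(\sC')\le N$. It remains to compare $|\sC|/s_n$ with $w(\sC')$. We have
\begin{equation}\label{eq:size}
\sum_{j\in\sC'}D_j-2N\ \le\ |\sC|\ \le\ 1+\sum_{j\in\sC'}D_j+\sum_vP_K(i,v).
\end{equation}
The lower bound holds because $\sC$ has at least $\sum_{j\in\sC'}D_j-N$ edges and surplus at most $N$. For the upper bound, take a path from $i$ to any other vertex $v\in\sC$. Either it is counted by $P_K(i,v)$, or the vertex preceding $v$ lies in $\sC'$. From \eqref{eq:size},
\[
\Big|\frac{|\sC|}{s_n}-w(\sC')\Big|\le\sum_{j\le K}\Big|\frac{D_j}{s_n}-w_j\Big|+\frac{1+2N}{s_n}+\frac1{s_n}\sum_vP_K(i,v).
\]
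The first two terms tend to zero in probability as $n\to\infty$. By Lemma~\ref{lem:paths} and \eqref{eq:sum}, the third has mean at most $\delta_Kw_{n,i}$. Since $\delta_K\to0$, Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
The non-zero entries with $i>K$ come from the non-trivial components $\sC$ that have no vertex in $[K]$. For each of these, Lemma~\ref{lem:tree}(a) gives $|\sC|\SP(\sC)\le\sum_{u\in\sC}L_K(u)$, and it bounds $|\sC|^2$ when $|\sC|\ge3$. If $|\sC|\le2$, then $\SP(\sC)\ge1$ because $\sC$ is non-trivial, and so $|\sC|^2\le2|\sC|\SP(\sC)$. Therefore
\[
\sum_{i>K}X_{n,i}Y_{n,i}\le\frac1{s_n}\sum_uL_K(u),\qquad
\sum_{i>K}X_{n,i}^2\le\frac5{s_n^2}\sum_{u,v}P_K(u,v)+\frac2{s_n^2}\sum_uL_K(u).
\]
Take expectations, and use Lemma~\ref{lem:paths} and \eqref{eq:sum}.
\end{proof}

\subsection{Analysis of the isolated edges}
\begin{proof}[Proof of Theorem~\ref{thm:edges}]
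(a) A component $\sC$ has fewer than $|\sC|+\SP(\sC)\le|\sC|^2+|\sC|\SP(\sC)$ edges. For any $K$, the number of edges in non-trivial components is therefore at most
\[
\sum_{i\le K}(s_nX_{n,i}+Y_{n,i})+s_n^2\sum_{i>K}X_{n,i}^2+s_n\sum_{i>K}X_{n,i}Y_{n,i}.
\]
Divide by $s_n^2$, and let $n\to\infty$ and then $K\to\infty$. Lemmas~\ref{lem:head} and~\ref{lem:tail} show that this number of edges is $o_{\PR}(s_n^2)$. The total number of edges of $G_n$ is binomial with mean $p\ell_n/2=s_n^2/2$. Hence $M_n/s_n^2\pto1/2$, that is, $n^{-2\rho}M_n\pto\kappa^2/2$.

For fixed $K$, the entries of $\widehat\bZ_n(\lambda)$ satisfy $\sum_{i>K}x_i^2\ge4n^{-2\rho}(M_n-K)\pto2\kappa^2$. Any subsequential limit in $(\Unot,\mathrm{d}_2)$ would thus satisfy $\sum_{i>K}x_i^2\ge2\kappa^2$ almost surely for all $K$. This is impossible for a square-summable sequence.

(b) Let $T_m(\bz)=(\sum_{i>m}x_i^2)^{1/2}+\sum_{i>m}x_iy_i$. All lengths in $\bZ(\lambda)$ are positive, by Propositions~\ref{prop:distinct} and~\ref{prop:encoding}. Theorem~\ref{thm:main} then shows that the first $m$ entries of $\widehat\bZ_n(\lambda)$ and $\bZ_n(\lambda)$ agree with probability tending to one. When they agree,
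\[
\mathrm{d}_r\big(\widehat\bZ_n(\lambda),\bZ_n(\lambda)\big)\le2T_m(\bZ_n(\lambda))+2n^{-\rho}M_n^{1/r}.
\]
For $r>2$, the last term tends to zero in probability by (a). Also, $T_m(\bZ_n(\lambda))\dto T_m(\bZ(\lambda))$, which tends to zero almost surely as $m\to\infty$. Thus $\mathrm{d}_r(\widehat\bZ_n(\lambda),\bZ_n(\lambda))\pto0$. Since $\mathrm{d}_r\le\mathrm{d}_2$, the claim follows from Theorem~\ref{thm:main}.
\end{proof}

\end{document}
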